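\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dl}{\delta^{(1)}}
\newcommand{\dn}{\delta^{(n)}}
\newcommand{\dN}{\delta^{(N)}}

\begin{document}

\title{\textbf{Regulating Competitive Credit When Borrowers May Be Naive: The Long-Horizon Limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Competitive lenders penalise late repayment whether or not borrowers overestimate their future patience. A regulator who cannot tell the cases apart seems forced either to tolerate exploitation or to damage contracts that are already optimal. We show that this dilemma can disappear over long horizons. In the model of Chatterjee and Garrett (2026), suppose that utility is unbounded below, as in the logarithmic case, and that borrowers cannot opt out. Then a list of two permitted contracts, chosen without knowledge of beliefs, gives every optimistic borrower first-best welfare in the limit, however slight his error. A borrower with correct beliefs keeps his laissez-faire welfare. Laissez-faire itself is bounded away from the first best under each belief. If firms are also ignorant of beliefs, one contract gives every borrower the welfare he would obtain with correct beliefs, and no better guarantee is possible. When utility is bounded below, even an informed regulator can approach the first best if and only if the payoff the borrower expects under laissez-faire is unbounded in the horizon.

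\medskip
\emph{JEL classification}: D82, D86, D91, G28

\emph{Keywords}: credit regulation, naivety, stochastic discount factor, belief-free implementation
\end{abstract}

\section{Introduction}

Whether credit contracts should be regulated is a central question in behavioural contract theory. Heidhues and K\H{o}szegi (2010, henceforth HK) show that naive present-biased borrowers accept penalties they do not expect to pay, and that restricting those penalties can raise welfare. Gottlieb and Zhang (2021, henceforth GZ) find that the welfare loss vanishes as the horizon grows, which weakens the case for intervention.

Chatterjee and Garrett (2026, henceforth CG) qualify both messages. Their borrower is time-consistent, has a private random discount factor, and may overestimate how patient he will be. Losses can then persist over long horizons. Yet penalties also appear when beliefs are correct, in which case laissez-faire cannot be improved upon. CG close by noting that penalties are therefore no proof, for a regulator unsure of the model, that she can do any good.

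This leaves two questions. How much can regulation achieve when the borrower is mistaken? And how much of this requires knowing that he is? We study both in the long-horizon limit. When utility is unbounded below, regulation can achieve the first best, and no knowledge of beliefs is required.

\textbf{Model. }We use CG's model with any finite number of discount factors, all of which occur with positive probability. As in CG, welfare is the agent's expected payoff under the true distribution, and regulation must respect incentive compatibility and firm break-even. There are two benchmarks. One is first-best welfare, with long-horizon limit $F$. The other is laissez-faire welfare under correct beliefs, with limit $B$. We show that $B<F$, and that laissez-faire stays away from $F$ under each optimistic belief too (Proposition \ref{prop:LF}).

\textbf{A regulator who knows beliefs. }Proposition \ref{prop:IFF} gives a necessary and sufficient condition for $F$ to be attainable. If utility is unbounded below, the condition is simply that the agent be optimistic. Regulation then removes the loss from private information as well as the loss from misprediction. If utility is bounded below, the condition is that the agent's perceived laissez-faire payoff be unbounded in the horizon. The sufficiency argument uses the fact that an optimist overweights distant dates by an exponentially growing factor. A distant cut in consumption can deter him from misreporting while costing almost nothing in welfare.

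\textbf{Unknown beliefs. }Such a cut is very sensitive to beliefs. If it is the right size for one optimist, it is negligible for a milder one and overwhelming for a stronger one, and both will misreport. Our main step removes this sensitivity. We spread each charge over many distant dates, with alternating signs, so that its perceived size is nearly the same for all degrees of optimism. We also tie the charge to later reports, so that it adapts to the whole subjective distribution (Lemma \ref{lem:IMPLEMENT}).

Our main result follows (Proposition \ref{prop:MAIN}). The regulator permits two contracts and lets firms compete on the initial loan. In the limit, equilibrium welfare is $F$ for every optimistic belief and $B$ for the correct one. For each belief, this is the most a fully informed regulator could achieve. If she can fine lenders, she need only know that the true distribution lies in a given finite set (Corollary \ref{cor:AUDIT}).

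We then let beliefs be hidden from firms as well. The best welfare level that can be guaranteed to all agents is exactly $B$, and one contract delivers it, including to agents who learn (Proposition \ref{prop:PRIVATE}). If cross-subsidies are allowed, the distribution of beliefs matters only through the share of agents who are correct (Proposition \ref{prop:POP}).

\textbf{Scope. }These results describe what incentive and break-even constraints permit. The belief-free contracts need long horizons and severe cuts at distant dates, and optimists would typically refuse them if they could live on their income. Section \ref{sec:DISCUSS} discusses these assumptions.

\subsection{Further literature}

Citanna et al.\ (2023) correct the conditions for GZ's theorem, and Citanna and Siconolfi (2022) show that it can fail with stochastic present bias. Those results concern unregulated markets. The aim of helping mistaken consumers without harming others is the ``asymmetric paternalism'' of Camerer et al.\ (2003). It is harder to meet here than in HK, because penalties are useful to a borrower with correct beliefs. His problem is a relative of those in Thomas and Worrall (1990) and Atkeson and Lucas (1992).

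The closest idea is due to Yu (2021). He shows that a government can use present bias and naivety to improve the screening of productivity, even when bias and sophistication are private. His mechanisms rely on time inconsistency and on options that go unused. Our agent is time-consistent, his private information is patience itself, and he uses every option in his contract with positive probability.

Several ingredients are borrowed. Approaching the first best through unbounded punishments goes back to Mirrlees (1999). Gains from differences in discounting are studied by Lehrer and Pauzner (1999). Farhi and Werning (2007) and Krasikov et al.\ (2020) study designers who are more patient than the agent, whereas ours is in effect less patient. Building payments whose value is a prescribed function of beliefs recalls Cr\'emer and McLean (1988) and McAfee and Reny (1992), although we have one agent and independent types. Lemma \ref{lem:POLY} is an explicit instance of Runge-type polynomial approximation.

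\section{General Model}

\textbf{Environment and payoffs. }At least two firms compete to lend to an agent over $T\ge3$ periods. Their gross interest rate is $R>1$. The date-1 value of the agent's income is $I_T>0$, which is non-decreasing in $T$ with limit $I<\infty$. His realised payoff is
\[
\sum_{t=1}^T D_t\,u(c_t),\qquad D_1=1,\quad D_t=\delta_1\cdots\delta_{t-1}.
\]
On $(0,\infty)$, the function $u$ is strictly increasing, strictly concave and continuously differentiable, with $u'(0+)=\infty$ and $u'(\infty)=0$. Let $u(0)=u(0+)$ and $\phi=u^{-1}$.

If $u(0)$ is finite, we normalise $u(0)=0$ and put $\bar c=0$. If $u(0)=-\infty$, consumption is required to be positive, and we normalise $u(\bar c)=0$ for a small $\bar c>0$. In both cases $\phi(0)=\bar c$, and we may assume $I_0\equiv\bar cR/(R-1)<I_3$. So zero utility at every date is strictly affordable.

\textbf{Types and beliefs. }The initial discount factor $\delta_1>0$ is commonly known. The later ones are private and i.i.d.\ on $\Delta=\{\dl,\dots,\dN\}$, where $N\ge2$ and $0<\dl<\dots<\dN$. Let $d$ be the smallest gap between types. The true distribution $p$ has full support. The agent believes the distribution is $q\in Q$, where $Q$ is the set of distributions that weakly first-order stochastically dominate $p$. We call him \emph{optimistic} if $q\ne p$. Write
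\[
\mu(q)=\sum_n q_n\dn,\qquad \rho=\mu(p).
\]
Summation by parts gives
\begin{equation}\label{eq:FOSD}
\sum_n|q_n-p_n|\le \frac{2}{d}\,(\mu(q)-\rho)\qquad\text{for all }q\in Q.
\end{equation}
In particular, $\mu(q)>\rho$ for every optimist.

To keep first-best welfare bounded, we assume that $\rho<1$ and that, with $g(\theta)=\max_c\{\theta u(c)-c\}$,
\begin{equation}\label{eq:A}
A(\theta)\equiv\sum_{i=0}^\infty R^{-i}\,\E_p\big[g(\theta R^i\delta_2\cdots\delta_{i+1})\big]<\infty\qquad\text{for all }\theta>0.
\end{equation}
Given $\rho<1$, this holds if $u$ is logarithmic or bounded above. For $u(c)=c^\alpha$ it requires $\E_p[(R\delta)^{1/(1-\alpha)}]<R$.

\textbf{Contracts and allocations. }A contract specifies a finite message set at each date, and consumption as a function of the messages sent so far. The agent plays a pure strategy that is optimal after every history, given his beliefs. This induces an \emph{allocation} $v=(v_t(H^t))_{t=1}^T$ of utilities, where $H^t=(\delta_2,\dots,\delta_t)$ and $v_T$ does not depend on $\delta_T$. Its welfare and cost are
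\[
W(v)=\E_p\Big[\sum_tD_tv_t\Big],\qquad C(v)=\E_p\Big[\sum_tR^{1-t}\phi(v_t)\Big].
\]
It \emph{breaks even} if $C(v)\le I_T$. The agent's \emph{perceived} payoff is $\E_q[\sum_tD_tv_t]$, and his continuation value is
\[
z_q(H^t)=\E_q\Big[\sum_{\tau>t}\delta_{t+1}\cdots\delta_{\tau-1}v_\tau\,\Big|\,H^t\Big].
\]
An allocation can be induced under belief $q$ if and only if it is \emph{$q$-incentive compatible} ($q$-IC). That is, for $2\le t\le T-1$, all $H=H^{t-1}$ and all $\hat\delta\ne\delta$,
\begin{equation}\label{eq:IC}
v_t(H,\delta)+\delta z_q(H,\delta)\ \ge\ v_t(H,\hat\delta)+\delta z_q(H,\hat\delta).
\end{equation}
It is \emph{strictly} $q$-IC if these inequalities are strict. It is \emph{(strictly) monotone} if $v_t(H,\cdot)$ is non-increasing (strictly decreasing) at the same dates. By the usual argument, (\ref{eq:IC}) implies that $v$ is monotone and that $z_q(H,\cdot)$ is non-decreasing.

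To make incentives strict we use a quadratic scoring rule. The \emph{tilt at date $t$} adds $-\hat\delta_t^2/2$ to date-$t$ utility and $\hat\delta_t-\dN$ to date-$(t+1)$ utility, where $\hat\delta_t$ is the date-$t$ report. Both terms are non-positive. Whatever his beliefs, type $\delta$ values the tilt at $-(\delta-\hat\delta_t)^2/2$ plus a term that does not depend on his report.

\textbf{Benchmarks. }Let $F_T$ be the highest welfare among allocations that break even. Let $G_T(q)$ be the highest welfare among those that are also $q$-IC. This is what a regulator who knows $q$ can achieve. By CG's Proposition 5, laissez-faire maximises the perceived payoff over the same set, and we take this programme as its definition. Let $P_T(q)$ be the resulting perceived payoff and $L_T(q)$ the resulting welfare. With correct beliefs these coincide, and we write $B_T=G_T(p)=L_T(p)=P_T(p)$.

An $S$-period allocation $v$ can be extended to longer horizons by giving zero utility after date $S$. Its cost is then at most $C_\infty(v)\equiv C(v)+R^{-S}I_0$. Call $v$ \emph{affordable} if $C_\infty(v)<I_S$.

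\begin{lem}\label{lem:LIMITS}
$F_T$ and $B_T$ converge to finite limits $F$ and $B$. For each $\varepsilon>0$ there is an affordable, strictly monotone allocation with welfare at least $F-\varepsilon$. If $u(0)=-\infty$, there is also an affordable, strictly $p$-IC allocation with welfare at least $B-\varepsilon$.
\end{lem}

\subsection{Discussion of the regulator's powers}\label{sec:DISCUSS}

The regulator knows $u$, $\Delta$, $\delta_1$, $R$ and income. Except in Corollary \ref{cor:AUDIT}, she also knows $p$. Fixing $\delta_1$ leaves laissez-faire unchanged, since each initial type in CG receives his own break-even contract. As in CG, both parties are committed and the agent cannot save or borrow on the side.

We impose no participation constraint for the agent. When $u(0)=-\infty$, this is harmless if his income is zero at some date, since he then prefers any contract to none. Otherwise participation must be compulsory. The assumption matters, because our contracts raise an optimist's welfare while lowering the payoff he expects.

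\section{Regulator with knowledge of beliefs}\label{sec:KNOWN}

We first confirm that a long horizon does not by itself deliver efficiency. CG's Proposition 3 makes this point for two types and degenerate $p$.

\begin{prop}\label{prop:LF}
For every $q\in Q$, $\limsup_{T}L_T(q)<F$. In particular, $B<F$.
\end{prop}

In the first best, a higher discount factor raises all later consumption and leaves current consumption unchanged. Every type therefore wants to claim patience. With correct beliefs, the only cures are costly. Optimism provides another.

\begin{example}\label{ex:LOG}
Let utility be logarithmic and suppose $\rho<\mu<1$, where $\mu=\mu(q)$. First-best utility at date $t$ is a constant plus $\sum_{s=2}^{t-1}\gamma_s$, where $\gamma_s=\ln(\delta_s/\dl)\ge0$. Keep this allocation, but subtract
\[
\sum_{s=2}^{T-1}\gamma_s\sum_{t=s+1}^T\mu^{t-T}
\]
from date-$T$ utility. In the agent's eyes, the deduction exactly cancels the gain from each report, so the allocation is $q$-IC. It costs less than the first best. Since $\E_p[D_T]=\delta_1\rho^{T-2}$,
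\[
F_T-G_T(q)\ \le\ \frac{\delta_1\mu\ln(\dN/\dl)}{(1-\mu)^2}\Big(\frac{\rho}{\mu}\Big)^{T-2}.
\]
\end{example}

The next result determines exactly when the first best can be approached.

\begin{prop}\label{prop:IFF}
Let $q\in Q$. Then $G_T(q)\to F$ if either
\begin{enumerate}
\item[(a)] $u(0)=-\infty$ and $q\ne p$, or
\item[(b)] $u(0)=0$ and $\sup_TP_T(q)=\infty$.
\end{enumerate}
In every other case, $\limsup_TG_T(q)<F$.
\end{prop}

In case (a), the regulator punishes patient reports with distant cuts. In case (b), she rewards impatient reports with promises that the agent values highly and that cost almost nothing. For $u(c)=c^\alpha$, case (b) applies whenever $\mu(q)R^\alpha>1$, as one sees by placing all consumption at the last date.

The converse shows that there is no third method. Near the first best, the agent must be almost indifferent among reports. An agent who is always impatient consumes least, so he must be compensated by ever more distant promises of vanishing cost. When utility is bounded below, the most that can be promised at vanishing cost turns out to be either zero or infinity.

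Severe cuts are unnecessary if the agent expects to be almost perfectly patient. The following has content when, for instance, $\dN\ge1$.

\begin{cor}\label{cor:MILD}
Whether or not $u(0)$ is finite, for each $\varepsilon>0$ there is $x_0<1$ such that $\liminf_TG_T(q)\ge F-\varepsilon$ whenever $\mu(q)\ge x_0$. It suffices to follow a fixed finite-horizon allocation and then give a constant, report-dependent utility in $[0,\varepsilon]$.
\end{cor}

\section{Findings for unknown beliefs}\label{sec:UNKNOWN}

Throughout this section, $u(0)=-\infty$ and the regulator does not know $q$.

A stream of utility changes $(a_k)$, where $k$ is the delay, has perceived value $\sum_ka_k\mu(q)^k$. Its effect on welfare is at most $\sum_k|a_k|\rho^k$. We want the first quantity to be near one for all optimists and the second to be near zero.

\begin{lem}\label{lem:POLY}
Let $0<\eta<\dN-\rho$, $\kappa>0$ and $S\ge3$. There is a polynomial $\chi(x)=\sum_{k\ge S}a_kx^k$ such that
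\[
\sum_k|a_k|\rho^k\le\kappa,\qquad 0\le\chi\le1\ \text{ on }[0,\dN],\qquad \chi\ge1-\kappa\ \text{ on }[\rho+\eta,\dN].
\]
\end{lem}

Let $v$ be an $S$-period allocation. An \emph{$\varepsilon$-extension} of $v$ is a contract, defined for all sufficiently long horizons, with three properties.
\begin{itemize}
\item It requests type reports at dates $2,\dots,S-1$ and at a fixed finite set of later dates, and it gives the utilities $v$ through date $S$.
\item Utilities after date $S$ are non-positive, do not depend on $T$, and are zero from some date on.
\item Under every strategy, utilities after date $S$ reduce welfare by at most $\varepsilon$.
\end{itemize}
Under truthful reporting, an $\varepsilon$-extension has welfare at least $W(v)-\varepsilon$ and cost at most $C_\infty(v)$.

\begin{lem}\label{lem:IMPLEMENT}
Let $v$ be an $S$-period allocation and let $\varepsilon>0$.
\begin{enumerate}
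\item[(i)] If $v$ is strictly monotone and $\eta>0$, then $v$ has an $\varepsilon$-extension in which truthful reporting is uniquely optimal, after every history, for every $q\in Q$ with $\mu(q)\ge\rho+\eta$.
\item[(ii)] If $v$ is strictly $p$-IC, then $v$ has an $\varepsilon$-extension in which truthful reporting is uniquely optimal, after every history, for every $q\in Q$.
\end{enumerate}
\end{lem}

Monotonicity is necessary for implementation under any belief, and $p$-IC is necessary under the correct one. So, apart from strictness, neither hypothesis can be weakened.

The construction starts from target continuation values that would support truth-telling. At each history, the agent's expectation over his next type exceeds the target by an amount that is linear in $q$. The regulator cannot compute this amount. She can, however, charge it to him through a bet on a distant type report, since he evaluates the bet using the same $q$. Repeating the bet with stakes $(a_k)$ makes its perceived weight nearly independent of $\mu(q)$. In part (ii), the charge may fail to bite when $\mu(q)$ is close to $\rho$, but then there is almost nothing to correct.

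\textbf{Firms know beliefs. }This is CG's information structure. A \emph{contract form} specifies messages and consumption from date 2 on. A \emph{regulation} is a list of permitted forms, to which firms may attach any date-1 consumption. Reporting incentives do not depend on date-1 consumption, so we fix any optimal strategy for each form and belief. A form is \emph{viable} if its expected cost is below $I_T$. Its \emph{break-even offer} pays the remainder at date 1. In equilibrium, the agent takes a break-even offer with the highest perceived payoff.\footnote{This is the usual undercutting argument. If total profit were positive, the least profitable firm could copy the most profitable accepted offer with slightly higher date-1 consumption. If the agent obtained less than from the best break-even offer, a firm could profit by offering that form with slightly lower date-1 consumption. It is an equilibrium for all firms to make the best break-even offer.}

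\begin{prop}\label{prop:MAIN}
There is a sequence of regulations, each listing two forms and none depending on $q$, with the following property. Let $W_T(q)$ be welfare in any equilibrium with horizon $T$ and belief $q$. Then
\begin{enumerate}
\item[(i)] $W_T(q)\to F$ for every $q\neq p$, uniformly on $\{q\in Q:\mu(q)\ge\rho+\eta\}$ for each $\eta>0$;
\item[(ii)] $W_T(p)\to B$;
\item[(iii)] $\liminf_T\inf_{q\in Q}W_T(q)\ge B$.
\end{enumerate}
In particular, $G_T(q)-W_T(q)\to0$ for every $q\in Q$.
\end{prop}

One form implements almost the first best for optimists. The other implements almost the correct-beliefs outcome for everyone, and includes a distant fee. The fee is negligible to an agent with correct beliefs, but it drives optimists to the first form. An agent with correct beliefs may misreport in the first form. Firms foresee this and price it accordingly, so the regulator need not exclude him. Part (iii) protects agents whose optimism is too slight to be used at the given horizon.

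Since $B<F$, every optimist ends up strictly better off than an agent who makes no mistake.

The regulator might also be unsure whether a given belief is a mistake, because she does not know $p$. A long record of reports lets her place this burden on firms.

\begin{cor}\label{cor:AUDIT}
Suppose firms know $p$ and $q$, while the regulator knows only that $p$ lies in a finite set $\mathcal P$ of distributions satisfying our assumptions. Suppose a form may include a report-contingent fine paid by the firm. Then there is a sequence of regulations, each listing $2|\mathcal P|$ forms, for which the conclusions of Proposition \ref{prop:MAIN} hold at every $p\in\mathcal P$.
\end{cor}

\textbf{Beliefs are private. }Now suppose that firms do not know $q$ either, and that the regulator prescribes one contract for all agents. A date-1 message allows this contract to be a menu.

\begin{prop}\label{prop:PRIVATE}
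For each $\varepsilon>0$ and all large $T$, there is a contract that breaks even and gives welfare at least $B-\varepsilon$ under every $q\in Q$. It does the same for an agent who has any prior over $Q$ and updates it by Bayes' rule. Conversely, a contract that breaks even when beliefs are correct gives welfare at most $B_T$ under every belief.
\end{prop}

Finally, let beliefs be distributed in the population according to a probability measure $\pi$ on $Q$, and require break-even only on average. Let $\omega=\pi(\{p\})$ be the share with correct beliefs. For an allocation $v'$, let $W^*(v')$ be the highest welfare obtainable from it by any reporting strategy. Define $\Omega_T(\omega)$ as the supremum of
\[
\omega W(v)+(1-\omega)W(v')
\]
over pairs such that $v$ is $p$-IC, $v'$ is monotone, $W(v)\ge W^*(v')$, and $\omega C(v)+(1-\omega)C(v')\le I_T$. No mistaken belief appears in this programme.

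\begin{prop}\label{prop:POP}
The limit $\Omega(\omega)=\lim_T\Omega_T(\omega)$ exists, with $\Omega(0)=F$ and $\Omega(1)=B$. For every $\pi$, the supremum of average welfare over contracts that break even on average converges to $\Omega(\omega)$.
\end{prop}

\section{Conclusions}

With stochastic discounting, competition does not deliver efficiency over long horizons. We have determined when regulation can. If utility is unbounded below, any optimism about patience suffices. The regulator need not know whether optimism is present, and borrowers with correct beliefs lose nothing in the limit. So the fact that both kinds of borrower face penalties does not prevent an intervention that suits both.

The results also show what a case against intervention must rest on: a limited horizon, a floor on utility, a right to opt out, side trades, or ignorance of preferences. We have shown that a floor puts the first best out of reach whenever perceived payoffs are bounded. We have not determined the best attainable welfare in that case, nor under a binding participation constraint.

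\appendix
\section*{Appendix:\ \ Omitted proofs}

\subsection*{Proofs of results in Section 2}

\begin{proof}[Proof of Lemma \ref{lem:LIMITS}]
Let $\ell(\theta,w)=g(\theta)-\theta w+\phi(w)\ge0$. The assumptions on $u$ imply that $g$ is strictly convex and continuously differentiable. Also, $\ell(\theta,\cdot)$ is convex and vanishes only at $w=g'(\theta)$. This point is interior to the range of $u$ and satisfies $\phi'(g'(\theta))=\theta$. For any allocation and any $\lambda>0$,
\begin{equation}\label{eq:LAG}
\lambda W(v)-C(v)=\sum_{t=1}^TR^{1-t}\,\E_p\big[g(\lambda R^{t-1}D_t)-\ell(\lambda R^{t-1}D_t,v_t)\big].
\end{equation}
Hence the first best is $v_t=g'(\lambda_TR^{t-1}D_t)$, where $\lambda_T$ makes the cost equal to $I_T$. Note that $v_t$ does not depend on $\delta_t$.

Let $A_j(\theta)$ be the sum of the first $j$ terms in (\ref{eq:A}). Since $g\ge-\bar c$, these sums converge. Taking $\lambda=1$ in (\ref{eq:LAG}), and using the zero allocation for the lower bound,
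\[
0\le B_T\le F_T\le I+g(1)+R^{-1}A_{T-1}(R\delta_1).
\]
So both sequences are bounded.

Fix $\alpha\in(0,1)$ and let $v$ attain $F_S$. By convexity of $\phi$,
\[
C_\infty((1-\alpha)v)\le(1-\alpha)I_S+\alpha I_0+R^{-S}I_0,
\]
which is below $I_S$ for all large $S$. Thus $F_T\ge(1-\alpha)F_S$ for all large $S$ and all $T\ge S$. As $\alpha$ is arbitrary, $F_T$ converges. Scaling and extension by zeros preserve $p$-IC, so $B_T$ converges for the same reason.

Now take $\alpha$ small and $S$ large, and add to $(1-\alpha)v$ a small positive multiple of the tilts at dates $2,\dots,S-1$. This lowers cost and changes welfare little. It makes the scaled first best strictly monotone, and is feasible because first-best utilities are interior. When $u(0)=-\infty$, it likewise makes the scaled optimum for $B_S$ strictly $p$-IC.
\end{proof}

\subsection*{Proofs of results in Section \ref{sec:KNOWN}}

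We use two further lemmas. The first describes allocations that are nearly first best.

\begin{lem}\label{lem:NEAR}
Suppose that, along a sequence of horizons $T\to\infty$, the allocations $v^T$ break even and $W(v^T)\to F$. Then, along a subsequence, $\lambda_T\to\lambda\in(0,\infty)$ and the following hold at each fixed history $H^t$.
\begin{enumerate}
\item[(a)] $v^T_t(H^t)\to g'(\lambda R^{t-1}D_t)$.
\item[(b)] Let $y=z_p(H^t)$, let $K$ be the expected cost of consumption from $t+1$ on, valued at $t+1$, and let $\theta=\lambda_TR^tD_{t+1}$. Then $\theta y-K=A_{T-t}(\theta)-o(1)$, while $\theta'y-K\le A_{T-t}(\theta')$ for all $\theta'>0$.
\end{enumerate}
\end{lem}

\begin{proof}
First-best date-1 consumption is at most $I$, so $\lambda_T\le1/u'(I)$. Comparing the first best with the zero allocation in (\ref{eq:LAG}) gives $\lambda_TF_T\ge I_3-I_0>0$. So $\lambda_T$ stays in a compact subset of $(0,\infty)$. By (\ref{eq:LAG}) and break-even,
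\[
\sum_{t}R^{1-t}\,\E_p\big[\ell(\lambda_TR^{t-1}D_t,v^T_t)\big]\le\lambda_T\big(F_T-W(v^T)\big)\to0.
\]
All terms are non-negative and every history has positive probability. Part (a) follows because $\ell$ is continuous, and is convex in its second argument with a unique zero. For (b), $A_{T-t}(\theta')-(\theta'y-K)$ is a discounted expected sum of values of $\ell$, so it is non-negative. At $\theta'=\theta$ it is a fixed multiple of the terms in the display that follow $H^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LF}]
Suppose $L_T(q)\to F$ along a subsequence, and apply Lemma \ref{lem:NEAR} to the laissez-faire allocations.

First let $q\ne p$. For large $T$, utilities at dates 2 and 3 are interior. Raising all date-3 utilities by $a$ and lowering all date-2 utilities by $\mu(q)a$ preserves incentives and the perceived payoff. This cannot lower cost, since the saving could be paid at date 1. Hence $\E_p[\phi'(v_3)]=R\mu(q)\E_p[\phi'(v_2)]$. (This is CG's Proposition 7, which follows Rogerson, 1985.) In the limit it reads $\lambda R^2\delta_1\rho=\lambda R^2\delta_1\mu(q)$, contradicting $\mu(q)>\rho$.

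Now let $q=p$. Write $y_n,K_n,\theta_n$ for the quantities in Lemma \ref{lem:NEAR}(b) at $H^2=\dn$, and let $\bar\theta=(\theta_1+\theta_N)/2$. Then
\begin{align*}
(\theta_N-\bar\theta)(y_N-y_1)&=\sum_{n\in\{1,N\}}\big[(\theta_ny_n-K_n)-(\bar\theta y_n-K_n)\big]\\
&\ge A_{T-2}(\theta_1)+A_{T-2}(\theta_N)-2A_{T-2}(\bar\theta)-o(1)\\
&\ge g(\theta_1)+g(\theta_N)-2g(\bar\theta)-o(1).
\end{align*}
The last step uses that $A_{T-2}-g$ is convex. Since $g$ is strictly convex, $\liminf(y_N-y_1)>0$. But the lowest type's constraint gives $\dl(y_N-y_1)\le v_2(\dl)-v_2(\dN)$, and the right side tends to zero by Lemma \ref{lem:NEAR}(a).
\end{proof}

The second lemma underlies all our constructions. Let $v$ be an $S$-period allocation. \emph{Targets} for $v$ are numbers $z(H^t)$, $2\le t\le S-1$, such that (\ref{eq:IC}) holds strictly with $z$ in place of $z_q$. If $v$ is strictly $p$-IC, then $z=z_p$ are targets. If $v$ is strictly monotone, set $z(H,\dl)=0$ and
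\[
z(H,\delta^{(n+1)})-z(H,\dn)=\frac{v_t(H,\dn)-v_t(H,\delta^{(n+1)})}{(\dn+\delta^{(n+1)})/2}>0.
\]
Type $\delta$ then strictly prefers report $n+1$ to report $n$ if $\delta\ge\delta^{(n+1)}$, and has the opposite strict preference if $\delta\le\dn$. So these are targets.

Given targets, put $z(H^S)=0$. For $3\le t\le S$ and $H=H^{t-1}$, define
\[
f(H,\delta)=v_t(H,\delta)+\delta z(H,\delta)-z(H),\qquad e_q(H)=\sum_nq_nf(H,\dn),
\]
and let $M=\max|f|$.

\begin{lem}\label{lem:CHARGE}
There is $\xi>0$, depending only on $v$, $z$ and $\Delta$, with the following property. Fix $q$ and a number $\chi$, and consider a contract that follows $v$ through date $S$. Suppose that, under optimal play after $S$, the perceived value of later utilities is the sum of
\begin{itemize}
\item a part that does not depend on reports before $S$, and
\item for each $t=3,\dots,S$, a charge that depends on those reports only through $H^{t-1}$ and is worth $-\chi\,e_q(H^{t-1})$ at the start of date $t$.
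\end{itemize}
If $|(1-\chi)e_q(H)|\le\xi$ for all $H$, then truthful reporting is uniquely optimal at dates $2,\dots,S-1$ after every history.
\end{lem}

\begin{proof}
For a report history $H=H^{t-1}$, let $Y(H)$ be the perceived value at the start of date $t$ of $v_t,\dots,v_S$ and the charges indexed $t,\dots,S$, given truthful reporting from $t$ on. Put $Y(H^S)=0$. Then
\[
Y(H)=\sum_nq_n\big[v_t(H,\dn)+\dn Y(H,\dn)\big]-\chi\,e_q(H).
\]
By the definition of $e_q$, the targets satisfy the same equation with $\chi=1$. Subtracting,
\[
Y(H)-z(H)=(1-\chi)e_q(H)+\sum_nq_n\dn\big[Y(H,\dn)-z(H,\dn)\big].
\]
Hence $|Y-z|\le\xi\sum_{i=0}^{S}(\dN)^i$ everywhere.

Suppose the agent will be truthful after date $t$. Type $\delta$ then obtains $v_t(H,\hat\delta)+\delta Y(H,\hat\delta)$ from report $\hat\delta$, plus terms that do not depend on $\hat\delta$. These terms include the charges indexed $t$ or lower. The targets satisfy finitely many strict inequalities, and for small $\xi$ these remain strict with $Y$ in place of $z$. Backward induction completes the proof.
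\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IFF}]
Write $\mu=\mu(q)$. When $u(0)=0$, a \emph{continuation plan} means a finite-horizon $q$-IC allocation in which reporting begins in the first period. Its perceived value and true cost are measured at the start of that period. Let $V(K)$ be the supremum of perceived values over plans, of any length, with cost at most $K$. Scaling utilities by $\alpha\in[0,1]$ preserves incentives and multiplies cost by at most $\alpha$. So $V$ is either finite for all $K>0$ or infinite for all $K>0$. Moreover,
\[
\delta_1V(RI_3)\le\sup_TP_T(q)\le u(I)+\delta_1V(RI).
\]
Hence $V$ is infinite exactly in case (b).

\textbf{Sufficiency. }Take an affordable, strictly monotone $S$-period allocation $v$ with $W(v)\ge F-\varepsilon$, together with targets. Define
\[
b(H^{S-1})=b_0-\sum_{t=3}^S\mu^{t-S-1}e_q(H^{t-1}),
\]
where constants $b_0$ and $\bar b$ are chosen so that $0\le b\le\bar b$. Suppose utilities from date $S+1$ on are incentive compatible and have perceived value $b(H^{S-1})$, up to a constant, at the start of that date. Then Lemma \ref{lem:CHARGE} applies with $\chi=1$, and the whole allocation is $q$-IC.

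In case (a), give utility $(b-\bar b)\mu^{S+1-T}\le0$ at date $T$ and zero at the other dates after $S$. Cost is at most $C_\infty(v)$. The welfare loss is at most $\bar b\,\delta_1\rho^{T-2}\mu^{S+1-T}$, which tends to zero because $\mu>\rho$.

In case (b), take a continuation plan with value above $\bar b$ and cost below $I_S-C_\infty(v)$. After $H^{S-1}$, scale it to have value $b(H^{S-1})$ and run it from date $S+1$. For large $T$ this fits within the horizon and breaks even. Its utilities are non-negative, so welfare is at least $W(v)$.

\textbf{Necessity. }The case $q=p$ is covered by Proposition \ref{prop:LF}. It remains to consider $u(0)=0$ with $V$ finite.

\emph{Step 1: $V(0+)=0$.} We have $\mu<1$, since otherwise small constant consumption streams would have unbounded value. Let $\underline p=\min_np_n$. In a plan costing at most $K$, first-period consumption is at most $K/\underline p$, and each continuation costs at most $RK/\underline p$. Hence
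\[
V(K)\le u(K/\underline p)+\mu V(RK/\underline p).
\]
Letting $K\downarrow0$ gives $V(0+)\le\mu V(0+)$, and so $V(0+)=0$.

\emph{Step 2: distant promises keep their value.} Suppose $G_T(q)\to F$ along a subsequence, and apply Lemma \ref{lem:NEAR} to the corresponding allocations. At any fixed $H=H^{t-1}$, incentive compatibility and Lemma \ref{lem:NEAR}(a) give
\[
0\le\dl\big[z_q(H,\dn)-z_q(H,\dl)\big]\le v_t(H,\dl)-v_t(H,\dn)\to0.
\]
Therefore $z_q(H)=v_t(H,\dl)+\mu z_q(H,\dl)+o(1)$. Let $\underline H^t=(\dl,\dots,\dl)$ and $\overline H^t=(\dN,\dl,\dots,\dl)$. For fixed $S\ge3$, iteration yields
\[
z_q(\underline H^2)=\sum_{t=3}^S\mu^{t-3}v_t(\underline H^t)+\mu^{S-2}z_q(\underline H^S)+o(1),
\]
and likewise for $\overline H$. The two left sides differ by $o(1)$, and $z_q(\overline H^S)\ge0$. At each $t\ge3$, limiting utility is higher along $\overline H$ than along $\underline H$. Keeping only the date-3 difference,
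\begin{equation}\label{eq:BUBBLE}
\liminf_T\ \mu^{S-2}z_q(\underline H^S)\ \ge\ \beta\equiv g'(\lambda R^2\delta_1\dN)-g'(\lambda R^2\delta_1\dl)>0.
\end{equation}

\emph{Step 3: their cost vanishes.} Since $u\ge0$, the function $g$ is non-negative and non-decreasing. Lemma \ref{lem:NEAR}(b) at $\underline H^S$ therefore gives
\[
K=(2\theta y-K)-2(\theta y-K)\le A(2\theta)+o(1).
\]
Let $\theta_0=4\lambda R^2\delta_1\dl$. For large $T$ we have $2\theta\le\theta_0(R\dl)^{S-2}$, and so
\[
R^{2-S}K\ \le\ K_S\equiv R^{2-S}+R^{2-S}A\big(\theta_0(R\dl)^{S-2}\big).
\]
As $\dl$ is the lowest type, the last term is at most the tail, from $i=S-2$ on, of the series $A(\theta_0)$. Hence $K_S\to0$ as $S\to\infty$.

Consider the plan with $S-2$ periods of zero consumption followed by the continuation after $\underline H^S$. It costs at most $K_S$ and has perceived value $\mu^{S-2}z_q(\underline H^S)$. By (\ref{eq:BUBBLE}), $V(K_S)\ge\beta$ for every $S$. This contradicts Step 1.
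\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MILD}]
In the sufficiency argument, $b_0$ and $\bar b$ can be chosen independently of $q$, because $|e_q|\le M$ and $\mu\ge\rho$. Give the constant utility $b(H^{S-1})/\sum_{i=0}^{T-S-1}\mu^i$ at every date after $S$. This has the required perceived value and does not lower welfare. If $\mu\ge x_0$ and $T$ is large, it is at most $2\bar b(1-x_0)$. For $x_0$ near one, this is below $\varepsilon$ and its extra cost is below $I_S-C_\infty(v)$.
\end{proof}

\subsection*{Proofs of results in Section \ref{sec:UNKNOWN}}

\begin{proof}[Proof of Lemma \ref{lem:POLY}]
Let $r=\rho+\eta/2$. For an integer $j\ge S$, put $J=\lceil(\dN/r)^j\rceil$ and
\[
\chi(x)=1-\big(1-(x/\dN)^j\big)^J.
\]
This has no terms of degree below $j$, and it maps $[0,\dN]$ into $[0,1]$. Since $J\le2(\dN/r)^j$,
\[
\sum_k|a_k|\rho^k=\big(1+(\rho/\dN)^j\big)^J-1\le\exp\big(2(\rho/r)^j\big)-1.
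\]
For $x\in[\rho+\eta,\dN]$, we have $1-\chi(x)\le\exp\big(-((\rho+\eta)/r)^j\big)$. Both bounds tend to zero as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:IMPLEMENT}]
Fix targets for $v$, taking $z=z_p$ in part (ii). Let $f$, $e_q$, $M$ and $\xi$ be as in Lemma \ref{lem:CHARGE}, and choose $\Lambda$ with $\Lambda d^2/2>2M$. In part (i) we may reduce $\eta$ so that $\eta<\dN-\rho$. In part (ii), choose $\eta\in(0,\dN-\rho)$ with $2M\eta/d\le\xi$. Take $\chi$ from Lemma \ref{lem:POLY}, with $\kappa$ to be chosen below.

\textbf{The contract. }It follows $v$ through date $S$. Later utilities are sums of \emph{clauses}, one for each $t\in\{3,\dots,S\}$ and each $k$ with $a_k\ne0$. Clause $(t,k)$ uses the report $\hat\delta_s$ at date $s=t+k>S$. It consists of the date-$s$ utility
\[
-a_kf(H^{t-1},\hat\delta_s)-|a_k|M,
\]
where $H^{t-1}$ is the reported history, together with $\Lambda|a_k|$ times the tilt at date $s$. After date $S-1$, reports are requested only at dates where some clause uses them.

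Every clause gives non-positive utilities. They fall at dates $s$ and $s+1$ and are bounded in absolute value by $|a_k|M'$, where $M'$ depends only on $M$, $\Lambda$ and $\Delta$. Also $\E_p[D_{s+1}]\le\E_p[D_s]\le\delta_1\rho^k$. So, under any strategy, the clauses reduce welfare by at most $2S\delta_1M'\kappa$. Choose $\kappa$ so that this is at most $\varepsilon$ and $\kappa M\le\xi$. The contract is then an $\varepsilon$-extension.

\textbf{Reports after date $S$. }The realised payoff depends on $\hat\delta_s$ only through $D_s$ times a sum, over the clauses that use this report, of the terms
\[
-a_kf(H^{t-1},\hat\delta_s)-\Lambda|a_k|(\delta_s-\hat\delta_s)^2/2.
\]
A misreport lowers each term by at least $|a_k|(\Lambda d^2/2-2M)>0$. Truth is therefore uniquely optimal at these dates, whatever the agent's beliefs and other reports.

\textbf{Reports before date $S$. }Given truthful reports after $S$, earlier reports affect the clauses only through the terms $-a_kf(H^{t-1},\delta_{t+k})$. Call their sum over $k$ the charge indexed $t$. The type $\delta_{t+k}$ is independent of $\delta_t\cdots\delta_{t+k-1}$, so this charge has perceived value
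\[
-\sum_ka_k\,\mu(q)^k\,e_q(H^{t-1})=-\chi(\mu(q))\,e_q(H^{t-1})
\]
at the start of date $t$. By Lemma \ref{lem:CHARGE}, it suffices that $|(1-\chi(\mu(q)))e_q(H)|\le\xi$ for all $H$.

If $\mu(q)\ge\rho+\eta$, the left side is at most $\kappa M\le\xi$. This proves (i). In part (ii), $z=z_p$ implies $e_p=0$. For $\mu(q)<\rho+\eta$, inequality (\ref{eq:FOSD}) then gives $|e_q|=|e_q-e_p|\le2M\eta/d\le\xi$. Since $0\le1-\chi\le1$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MAIN}]
Fix $\varepsilon,\eta>0$. We construct two forms such that, for all large $T$, equilibrium welfare is at least $B-6\varepsilon$ for all $q\in Q$ and at least $F-2\varepsilon$ when $\mu(q)\ge\rho+\eta$. Letting $\varepsilon$ and $\eta$ tend to zero slowly with $T$ then gives the result, because $W_T(q)\le G_T(q)\le F_T$ and $G_T(p)=B_T$.

\textbf{The forms. }Take $v^F$ and $v^B$ from Lemma \ref{lem:LIMITS}. Let $\mathcal M^B$ be the form given by an $\varepsilon$-extension of $v^B$ as in Lemma \ref{lem:IMPLEMENT}(ii). Let $Z^B(q)$ be the perceived date-1 value of its utilities from date 2 on. This is a polynomial in $q$ and does not depend on $T$.

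By (\ref{eq:FOSD}), we can choose $\eta'\in(0,\eta/2]$ such that two conditions hold whenever $\mu(q)\le r\equiv\rho+\eta'$. First, $Z^B(q)\ge Z^B(p)-\varepsilon$. Second, under each of the finitely many reporting strategies in $v^F$, the perceived and true values of the utilities in $v^F$ differ by at most $\varepsilon$.

Let $\mathcal M^F$ be the form given by an $\varepsilon$-extension of $v^F$ as in Lemma \ref{lem:IMPLEMENT}(i), with $\eta'$ in place of $\eta$. Define $Z^F(q)$ analogously, under truthful reporting.

Finally, add a fee to $\mathcal M^B$: at a date $s$ later than all clauses in either form, give utility $-\varepsilon/(\delta_1r^{s-2})$. The fee does not affect reporting. Its perceived cost is $\varepsilon(\mu(q)/r)^{s-2}$, and its welfare cost is at most $\varepsilon$. Since $r<\rho+\eta$, we can choose $s$ so large that
\begin{equation}\label{eq:FEE}
u(I)+\max_QZ^B-\varepsilon\Big(\frac{\rho+\eta}{r}\Big)^{s-2}<v^F_1+\min_QZ^F.
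\end{equation}
Here $Z^B$ continues to exclude the fee.

\textbf{Equilibrium. }The agent is truthful in $\mathcal M^B$ for every $q$. Since $v^B$ is affordable, this form is viable, and its break-even offer has date-1 consumption $c_1^B\in[\phi(v_1^B),I]$. Thus $u(c_1^B)+Z^B(p)\ge B-2\varepsilon$, and welfare including the fee is at least $B-3\varepsilon$. Similarly, if $\mu(q)\ge r$, then $\mathcal M^F$ is viable, with date-1 utility at least $v_1^F$ and welfare at least $F-2\varepsilon$. There are three cases.

If $\mu(q)\ge\rho+\eta$, the agent takes $\mathcal M^F$ by (\ref{eq:FEE}), and welfare is at least $F-2\varepsilon$.

If $r\le\mu(q)<\rho+\eta$, both forms give welfare at least $B-3\varepsilon$.

If $\mu(q)<r$, the perceived payoff from $\mathcal M^B$ is at least $u(c_1^B)+Z^B(p)-2\varepsilon\ge B-4\varepsilon$. Should the agent take $\mathcal M^F$ instead, possibly misreporting, he perceives at least this much. The clauses in $\mathcal M^F$ are non-positive, so the same bound holds when they are omitted. By the choice of $\eta'$, the true value of the remaining utilities is at least $B-5\varepsilon$. The clauses reduce welfare by at most $\varepsilon$ under any strategy, leaving at least $B-6\varepsilon$.
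\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AUDIT}]
For each $\hat p\in\mathcal P$, take the two forms just constructed and append the same audit to both, after the fee date. The audit consists of $m$ further reports, each attached to a small positive multiple of the tilt. These reports are truthful under all beliefs. The firm pays a fine with date-1 value $2I$ unless their empirical distribution is strictly closer to $\hat p$ than to any other member of $\mathcal P$.

Take $m$ large and apply the law of large numbers. If $p\ne\hat p$, the expected fine exceeds $I$, so neither form is viable. If $p=\hat p$, the expected fine is below the slack $I_S-C_\infty(v)$ of both underlying allocations, so the bounds on date-1 consumption in the previous proof still hold. The audit tilts add the same perceived value to both forms, regardless of earlier reports. For a small enough multiple they cost at most $\varepsilon$ in welfare. The previous proof therefore applies, with one further $\varepsilon$ lost.
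\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PRIVATE}]
The first claim follows from Lemmas \ref{lem:LIMITS} and \ref{lem:IMPLEMENT}(ii), applied with $\varepsilon/2$. For a Bayesian agent, the continuation payoff from any strategy is an average of its payoffs under the various $q$, weighted by his posterior. Truthful reporting is uniquely optimal under each $q$, so it is uniquely optimal for him.

For the converse, an agent with correct beliefs maximises welfare over all strategies in the contract. His allocation is $p$-IC and breaks even, so this maximum is at most $B_T$. The strategy of any other agent can do no better.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:POP}]
Convexity of $C$ gives $0\le\Omega_T(\omega)\le F_T$. Taking $v'=v$ shows that $\Omega_T(1)=B_T$. Taking $v'$ to be the first best, and $v$ constant at the highest utility in $v'$, shows that $\Omega_T(0)=F_T$.

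\textbf{Upper bound. }Consider a contract, and a measurable selection of optimal strategies, that break even on average. Let $v$ be the allocation induced under $p$. Let $v'$ be the $\pi$-average of the allocations induced under $q\ne p$, or $v'=v$ if $\omega=1$. Each of these allocations is monotone, so $v'$ is monotone. An agent with correct beliefs can follow any other agent's strategy using false types, and $W^*$ is convex, so $W(v)\ge W^*(v')$. Averaging preserves welfare and does not raise cost. Hence average welfare is at most $\Omega_T(\omega)$.

\textbf{Lower bound. }Let $\Omega=\limsup_T\Omega_T(\omega)$ and $\varepsilon>0$. As in Lemma \ref{lem:LIMITS}, scale down a nearly optimal pair for a suitable large horizon $S$. Then lower $v_1'$ slightly and add small tilts. This yields a strictly $p$-IC $v$ and a strictly monotone $v'$, with objective at least $\Omega-\varepsilon$, such that
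\[
\omega C_\infty(v)+(1-\omega)C_\infty(v')<I_S,\qquad W(v)>W^*(v')+2\varepsilon'
\]
for some $\varepsilon'\in(0,\varepsilon)$.

Fix $\eta>0$ and offer a choice between two contracts. The first is an $\varepsilon'$-extension of $v$ from Lemma \ref{lem:IMPLEMENT}(ii), with a fee of $\varepsilon'/(\delta_1\rho^{s-2})$ in utility at a late date $s$. The second is an $\varepsilon'$-extension of $v'$ from Lemma \ref{lem:IMPLEMENT}(i).

An agent with correct beliefs obtains at least $W(v)-2\varepsilon'$ from the first and at most $W^*(v')$ from the second. He takes the first and is truthful. The perceived cost of the fee is $\varepsilon'(\mu(q)/\rho)^{s-2}$, so for large $s$ all agents with $\mu(q)\ge\rho+\eta$ take the second and are truthful.

The remaining agents have $\rho<\mu(q)<\rho+\eta$, and their mass tends to zero with $\eta$. Their cost and welfare are bounded, under any strategy, by constants that depend on $v$, $v'$ and $\varepsilon'$ but not on $\eta$ or $s$. For small $\eta$ and all large $T$, the menu therefore breaks even on average and gives average welfare at least $\Omega-4\varepsilon$. With the upper bound, this shows that both $\Omega_T(\omega)$ and the regulator's value converge to $\Omega$.
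\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Atkeson, A. and R. E. Lucas (1992). On efficient distribution with private information. \emph{Review of Economic Studies} 59, 427--453.

Camerer, C., S. Issacharoff, G. Loewenstein, T. O'Donoghue and M. Rabin (2003). Regulation for conservatives: behavioral economics and the case for ``asymmetric paternalism''. \emph{University of Pennsylvania Law Review} 151, 1211--1254.

Chatterjee, S. and D. F. Garrett (2026). Competitive credit and present bias: a stochastic discounting approach. arXiv:2602.09728.

Citanna, A., D. Gottlieb, P. Siconolfi and X. Zhang (2023). Corrigendum: long-term contracting with time-inconsistent agents. \emph{Econometrica}.

Citanna, A. and P. Siconolfi (2022). Na\"ive stochastic present bias and credit. Working paper.

Cr\'emer, J. and R. P. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1247--1257.

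Farhi, E. and I. Werning (2007). Inequality and social discounting. \emph{Journal of Political Economy} 115, 365--402.

Gottlieb, D. and X. Zhang (2021). Long-term contracting with time-inconsistent agents. \emph{Econometrica} 89, 793--824.

Heidhues, P. and B. K\H{o}szegi (2010). Exploiting na\"ivete about self-control in the credit market. \emph{American Economic Review} 100, 2279--2303.

Krasikov, I., R. Lamba and T. Mettral (2020). Implications of unequal discounting in dynamic contracting. Working paper.

Lehrer, E. and A. Pauzner (1999). Repeated games with differential time preferences. \emph{Econometrica} 67, 393--412.

McAfee, R. P. and P. J. Reny (1992). Correlated information and mechanism design. \emph{Econometrica} 60, 395--421.

Mirrlees, J. A. (1999). The theory of moral hazard and unobservable behaviour: Part I. \emph{Review of Economic Studies} 66, 3--21.

Rogerson, W. P. (1985). Repeated moral hazard. \emph{Econometrica} 53, 69--76.

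Thomas, J. and T. Worrall (1990). Income fluctuation and asymmetric information: an example of a repeated principal-agent problem. \emph{Journal of Economic Theory} 51, 367--390.

Yu, P. C. (2021). Optimal retirement policies with present-biased agents. \emph{Journal of the European Economic Association} 19, 2085--2130.

\endgroup
\end{document}
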